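# The Evolutionary Stability of Cooperation under Private Monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinitely repeated symmetric games in which two players make independent errors in perceiving each other's actions. Under a mild condition on the stage game, every payoff between the pure minmax and the best payoff of a symmetric action profile is approximated by an evolutionarily stable strategy when players are patient. In particular, nearly full cooperation is evolutionarily stable in the prisoners' dilemma. The errors need not be small, and there is no communication or public randomization. For each discount factor, a single invasion barrier works against all mutants.

## 1 Introduction

People who interact repeatedly may misread each other's behavior without knowing it. A large literature shows that cooperation remains an equilibrium under such private monitoring. Most of its constructions are belief-free, and keep each player indifferent between rewarding and punishing the other. Heller (2017) shows that essentially no belief-free equilibrium is evolutionarily stable. Heller (2015) finds that, of the equilibria then known for the prisoners' dilemma, only defection passes even a weaker test. This leaves open whether the instability is a feature of those constructions or of private monitoring itself.

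The question is sharpest when errors are independent, because strict equilibria then cannot support cooperation. If a player knows what her opponent has played, her signals tell her nothing about what he has seen, and she has no strict reason to react to them (Matsushima 1991). Some randomization is needed. But randomization creates alternative best replies, which a mutant may use to invade.

We show that cooperation can be stable nonetheless. We prove a folk theorem in evolutionarily stable strategies for symmetric two-player games, with any invertible matrix of positive perception probabilities. The strategy we construct randomizes only during a short opening, in which players lose from behaving alike. Afterwards it is pure, and its incentives are uniformly strict.

After the opening, each player uses the noise in his own signals to make a few deliberate mistakes. These make every signal of the opponent informative, so she can be given a strict reason to use it as prescribed. Each player also writes all his calculations in his own actions. The code is one that the opponent can hardly read, but whose errors she can estimate without bias.

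Folk theorems with private monitoring were proved by Piccione (2002), Ely and Välimäki (2002), Matsushima (2004), Hörner and Olszewski (2006), Yamamoto (2012) and Sugaya (2022). They rely on recurring indifference. Sekiguchi (1997) and Bhaskar and Obara (2002) use initial randomization, as we do, but they need almost perfect monitoring and their mixtures are unstable. Strict incentives have been obtained with highly correlated signals (Mailath and Morris 2002) and with cheap talk (McLean, Obara and Postlewaite 2023). Phelan and Skrzypacz (2012) study finite-state equilibria started by a correlation device. To our knowledge, ours is the first construction of evolutionarily stable cooperation with independent private signals, even for small errors.

When mistakes are publicly observed, Boyd (1989) shows that they make evolutionary stability possible. In that setting Dal Bó and Pujals (2012) obtain basins of attraction that depend neither on the invaders nor on patience. Theorem 2 adapts their comparison of payoffs at the histories where strategies first differ. Our barrier does depend on patience.

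Several other ingredients are borrowed. Good and bad modes that control the opponent's payoff come from the belief-free literature, and statistical reviews from Radner (1985) and Matsushima (2004). Sugaya (2022) combines reviews with rare random behavior to make punishment optimal. Testing a monitor by secret deviations is due to Rahman (2012), and our penalties are scoring rules as in Crémer and McLean (1988) and Kandori and Matsushima (1998). Hiding a bit in a parity goes back to Wyner (1975), and checking a computation locally to Cook (1971). The machine that uses its own description follows Durand, Romashchenko and Shen (2012).

## 2 Model and definitions

### 2.1 Repeated games with perception errors

The stage game is symmetric, with actions $A=\{0,1,\dots,|A|-1\}$ and payoff $u:A^2\to[0,1]$. In each period $t=0,1,\dots$, a player whose opponent takes action $b$ receives the signal $y\in A$ with probability $q(y|b)$. Signals are independent given the actions. We assume that the matrix $q$ is invertible and that its smallest entry $\underline q$ is positive. With two actions, this allows any error probability in $(0,1/2)$. Players observe only their own actions and signals.

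We call the player whose incentives we study "she", with actions $a_t$ and signals $y_t$. Her opponent is "he", with actions $b_t$ and signals $z_t$. Her payoff from the behavior strategy $s$ against $s'$ is
$$U(s,s')=(1-\delta)\,E\sum_t\delta^tu(a_t,b_t).$$
Two strategies are *equivalent* if they induce the same distribution of play against every strategy. By Kuhn's theorem, a mixture of strategies is equivalent to a behavior strategy. We extend $U$ bilinearly to differences of strategies.

### 2.2 Evolutionary stability and replicator dynamics

**Definition 1.** A strategy $\sigma$ is *uniformly stable* if there is $p_0\in(0,1)$ such that
$$U(\sigma,(1-p)\sigma+ps)>U(s,(1-p)\sigma+ps)$$
for all $p\in(0,p_0]$ and all $s$ not equivalent to $\sigma$.

This strengthens evolutionary stability (Maynard Smith and Price 1973), in which $p_0$ may depend on $s$. We place no restriction on the complexity of mutants.

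**Lemma 1.** *Let $\sigma$ be uniformly stable. Consider the replicator dynamics on any finite set of strategies containing $\sigma$, with an initial share of $\sigma$ of at least $1-p_0$. This share never falls, and at every limit point the population mixture is equivalent to $\sigma$.*

*Proof.* Write the population as $\bar s=(1-p)\sigma+ps$, where $s$ is the mixture of the other strategies. The share of $\sigma$ has derivative $p(1-p)U(\sigma-s,\bar s)\ge0$. By LaSalle's invariance principle this derivative vanishes at limit points. There, $p=0$ or $s$ is equivalent to $\sigma$. ∎

## 3 A folk theorem in uniformly stable strategies

Let $\underline v=\min_b\max_au(a,b)$ and $\bar v=\max_au(a,a)$. We assume that some deviation from a symmetric profile hurts the opponent and leaves him behind the deviator. That is, there are actions $C,D$ with
$$u(C,D)<\min\{u(C,C),u(D,C)\}.\tag{1}$$
This holds whenever some symmetric profile is Pareto efficient and is not a Nash equilibrium.

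**Theorem 1.** *Assume (1) and let $\underline v<v<\bar v$. For every $\delta$ close enough to one there is a uniformly stable strategy $\sigma$ with*
$$U(\sigma,\sigma)=v+O(\sqrt{1-\delta}).$$
*It randomizes only in the first $O(|\log(1-\delta)|^4)$ periods, and afterwards it is a deterministic finite automaton.*

**Corollary 1.** *In any prisoners' dilemma, and for any fixed error probability in $(0,1/2)$, there are uniformly stable strategies whose payoffs converge to that of mutual cooperation as $\delta\to1$.*

The next section reduces uniform stability to three conditions. Section 5 constructs a strategy that satisfies them.

## 4 A sufficient condition for uniform stability

Call the first $n_0$ periods the *opening*. For an opening history $h=(a_t,y_t)_{t<n_0}$, let $r(h)$ be the product of the probabilities that the player's strategy gives to her actions in $h$. We call $r$ her *opening plan*. The opening plans form a polytope, which is the intersection of an affine space with the nonnegative orthant (von Stengel 1996). The histories $h$ and $h'=(b_t,z_t)_{t<n_0}$ occur with probability $r(h)r'(h')Q(h,h')$, where
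$$Q(h,h')=\prod_{t<n_0}q(y_t|b_t)q(z_t|a_t).$$
Uniform randomization gives the plan $r_0\equiv|A|^{-n_0}$. Every plan has $\sum_hr(h)=|A|^{n_0}$, so $\langle r-r_0,r_0\rangle=0$.

Fix a pure *continuation rule*, which specifies play after every opening history. Let $\sigma_r$ use $r$ and then follow the rule. Let $\tau\in[n_0,\infty]$ be the first period in which the player departs from the rule.

**Theorem 2.** *Let $r^*$ be strictly positive and $\sigma=\sigma_{r^*}$. Suppose that:*

1. *$U(\sigma_r,\sigma)$ does not depend on $r$;*
2. *$U(\sigma_r-\sigma,\sigma_r-\sigma)<0$ for all $r\ne r^*$;*
3. *for some $\mu>0$, every strategy $s$ with opening plan $r$ satisfies $U(\sigma_r-s,\sigma)\ge\mu E_{s,\sigma}[\delta^\tau]$.*

*Then $\sigma$ is uniformly stable.*

The reason is that the discounted probability of a departure controls both what a mutant loses against the incumbent and what it can gain against itself.

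*Proof.* Let $d=E_{s,\sigma}[\delta^\tau]$ and $\underline r=\min_hr^*(h)$. The quantity $E_{s,\sigma_{r'}}[\delta^\tau]$ is linear in $r'$ with nonnegative coefficients. Hence it is at most $d/\underline r$ for every plan $r'$.

Couple $s$ with $\sigma_r$ until the first departure. Replacing $s$ by $\sigma_r$ changes each of $U(s,\sigma)$ and $U(\sigma,s)$ by at most $d/\underline r$. It changes $U(s,s)$ by at most $2d/\underline r$. Therefore
$$U(\sigma-s,(1-p)\sigma+ps)=U(\sigma-s,\sigma)-pU(s-\sigma,s-\sigma)\ge\Big(\mu-\frac{4p}{\underline r}\Big)d-pU(\sigma_r-\sigma,\sigma_r-\sigma).$$
For $0<p<\mu\underline r/4$, this is positive unless $d=0$ and $r=r^*$. In that case $s$ is equivalent to $\sigma$, because signals have full support. ∎

## 5 Construction of uniformly stable strategies

### 5.1 Plans and constants

Let $P$ attain the minimum in $\underline v$. For two sequences of $\ell$ actions, let $u$ denote the average payoff. There are $\xi>0$, $\ell\ge1/\xi$ and sequences $G,B\in A^\ell$ with
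$$u(G,G),\,u(B,G)\ge v+4\xi,\qquad u(G,B),\,\underline v\le v-4\xi.\tag{2}$$
To see this, use (1) to pick $\theta>0$ strictly between $u(C,C)-u(D,C)$ and $u(C,C)-u(C,D)$. We have $u(P,P)<v<\bar v$. So for small $\eta>0$, some distribution on $A$ has weight above $\eta$ on $C$ and gives $u(a,a)$ the mean $v+\eta\theta$. Let $G$ approximate these frequencies, and obtain $B$ by changing $C$ to $D$ in approximately a fraction $\eta$ of the positions. Repeating both sequences makes $\ell$ as large as needed.

Since $q$ is invertible, there is a rational $\kappa\in(0,1)$ such that, for every action $g$ and every mixed action $\alpha$ with $\alpha(g)\le1-\xi$,
$$\sum_b\alpha(b)\sum_yq(y|\alpha)\Big(\frac{q(y|b)}{q(y|g)}-1\Big)=\sum_y\frac{(q(y|\alpha)-q(y|g))^2}{q(y|g)}\ge3\kappa.\tag{3}$$
Fix rationals $\psi_{g,b}(y)$ within $\kappa/2$ of $q(y|b)/q(y|g)-1$. Fix $k\ge2$ such that $\zeta=q(0|0)^k\le\kappa\underline q^2/2$.

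Define $\varphi_a$ by $\sum_zq(z|a')\varphi_a(z)=\mathbf 1\{a=a'\}$, and let
$$w(z,b)=\sum_a\varphi_a(z)u(a,b)-v.$$
Then $w(z_t,b_t)$ is his unbiased estimate of her stage payoff minus $v$. Let $K_0\ge1$ bound $|w|$, let $\rho=\xi/(8K_0)$, and fix $M$ with
$$2\xi\ell(M-1)-K_0\ell-2K_0(k+1)>\tfrac32\xi(M\ell+k).\tag{4}$$

The remaining parameters depend on $\delta$:
$$T=\lceil(1-\delta)^{-1/2}\rceil,\quad\lambda=\log T,\quad m=\lceil\lambda^2\rceil,\quad n_0=m^2,\quad W=\lceil T^{1/4}\rceil,\quad\omega=e^{-\lambda^7}.$$
All statements below are for $\delta$ close to one. We write $c,K$ for positive constants that do not depend on $\delta$. We write $\gamma$ for a bound of the form $Ke^{-c\lambda^2}$ and $\nu$ for one of the form $Ke^{-c\lambda^8}$. All four may change from line to line. In particular, $\gamma$ and $\nu$ absorb powers of $T$.

### 5.2 The continuation rule

After the opening, time is divided into cycles $n=1,2,\dots$ of length $L$. Cycle $n$ starts in period $t_n$, and $\beta=\delta^L$. Let $\chi(a)=\mathbf 1\{a\ne0\}$. To *listen* is to play action $0$. We describe the rule for the opponent.

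**Trembles.** A *tremble* is a set $J$ of at most $k$ periods of a cycle, together with an action for each of them. Let $\mathcal S$ be the set of trembles. In cycle $n$ he has a tremble $S_n\in\mathcal S$, which overrides every instruction below.

**Blocks.** He writes one bit in a *block* of $2m+2k+1$ periods. He first listens for $m$ periods. In the next $m$ *pad* periods he plays $\chi$ of the signals just received. In each of the $2k+1$ *key* periods he plays the bit plus the sum of $\chi$ over his actual pad actions, modulo 2.

Pad and key periods are called *writing periods*. Any actions in them encode a bit: the sum of $\chi$ over the pads plus the majority value of $\chi$ over the keys, modulo 2. A tremble does not change the bit written.

**Tables.** A *table* consists of $W$ rows of $W$ bits, with one block for each bit. The rows are successive configurations of a one-tape Turing machine, which idles after halting. Each bit after the first row is thus a function of boundedly many bits of the row before. The first row copies the last row of the previous table, restarts the machine, and inserts new inputs in fixed cells.

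**Cycles.** A cycle consists of, in order:

1. $T$ *groups* of $k$ listening periods;
2. $M$ *rounds*, each made of $\ell$ *segments* of $T$ periods and each followed by a table;
3. a *coin phase* of $W$ listening periods, in which the values of $\chi$ at his signals are his *coins*;
4. two more tables.

Hence $L=(M\ell+k)T+o(T)$.

**Rounds.** In cycle $n$ he has a *mode* $x_n\in\{+1,-1\}$. In mode $+1$, his *planned action* in segment $e$ of every round is $G_e$. In mode $-1$ it is $B_e$, up to and including the first round with an alarm. In the remaining rounds he *punishes*, and his planned action is $P$. A round has an *alarm* if $\sum_t\psi_{G_e,b}(z_t)\ge2\kappa T$ for some segment $e$ and action $b$, where the sum runs over that segment.

He may also have a *probe*, which consists of one segment of one round and an action $b$. The $T$ periods of that segment are matched with the $T$ groups. In each such period he plays $b$ if all $k$ of his signals in the matching group were $0$. In all other cases he takes his planned action.

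**The machine.** Its inputs are as follows.

- After a round it receives the *counts*: the number of times each signal occurred in each segment, in binary.
- In the first table of cycle 2 it also receives his opening history.
- After the coin phase of cycle $n$ it receives the coins. Using disjoint sets of coins, it draws $S_{n+1}$ uniformly, draws a uniform probe for cycle $n+1$ with probability $\rho$, and makes the random choices for the *audit* of cycle $n-2$. These choices include a uniform period $\hat t$ of cycle $n-2$.
- In the last table it receives the signals from cycles $n-3$ and $n-2$ that the audit requests. It also receives his own action at $\hat t$, if $\hat t$ is a writing period. It then sets $x_{n+3}$.

Audits begin in cycle 3 and are defined in Appendix A.1. Each random bit is the parity of $\lceil\lambda^8\rceil$ coins, and each draw uses $\lceil\lambda^8\rceil$ random bits. The machine computes the alarms, and it keeps a *record* of its inputs, draws and modes for the last ten cycles. Its outputs occupy fixed cells.

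**The start.** We set $x_1=\dots=x_5=+1$, with no probe in cycle 1. The sums modulo 2 of $\chi$ over $m$ disjoint sets of $m$ opening actions form an $m$-bit integer. Its residue modulo $|\mathcal S|$ gives $S_1$. The very first row contains $S_1$, the first counts and the constant data of the machine. We treat opening periods as the writing periods of a cycle 0.

**The rule is local.** A player's tape is encoded in her own past actions. So for each period $t$ of cycle $n$ there is a fixed set $I_t$ of $O(\lambda^4)$ earlier writing periods, in cycles $n-1$ and $n$, such that given her actions in $I_t$ one of the following holds:

- **(a)** The prescribed action depends only on at most $k$ of her past signals, all from one of the cycles $n-3,\dots,n$ other than cycle 0.
- **(b)** It depends only on her action in one writing period of cycle $n-2$, requested by her audit.
- **(c)** Period $t$ is the first untrembled key period for a bit of a count or of the opening history.

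Indeed, it suffices that $I_t$ cover the writing periods of the current block so far, together with the encodings of the tremble, mode, probe and alarm status, of the bits that determine the current bit, and of the address being read. For a bit as in (c), later untrembled keys repeat the first one. We apply the same formulas after arbitrary past actions, reading invalid codes as default values.

She makes a *mistake* at $t$ if she does not take the prescribed action in cases (a) and (b), or plays outside $\{0,1\}$ in case (c). Suppose that she first departs from the rule in case (c), and makes no mistake in that block. Then she writes the wrong bit. Consequently:

> (∗) A first departure leads, within the same cycle, to a mistake, a wrong count, or a wrong code for the opening history.

### 5.3 Penalties

We now define statistics of his history that detect the events in (∗). They use two devices.

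The first estimates a function $F$ of her actions in a set $I$ of periods:
$$\widehat F=\sum_{\alpha\in A^I}F(\alpha)\prod_{t\in I}\varphi_{\alpha_t}(z_t).\tag{5}$$
Its *date* is the last period of $I$.

The second scores a function $f$ of her signals in a set $J$ of at most $k$ periods of cycle $j$. By invertibility there is a unique $f^\sharp$ with
$$\sum_{b\in A^J}f^\sharp(b)\prod_{t\in J}q(y_t|b_t)=f(y_J)\quad\text{for all }y_J.$$
Let $[f]=|\mathcal S|f^\sharp(b)$ if his tremble $S_j$ is $(J,b)$, and let $[f]=0$ if $S_j$ uses a different set of periods. For a constant $f$ we take $J=\emptyset$ and the current cycle.

**Mistakes.** Given her actions $\alpha$ in $I_t\cup\{t\}$, let $f_\alpha$ be the indicator of a mistake at $t$. In cases (a) and (c) it is a function of at most $k$ signals, and we let $F(\alpha)=[f_\alpha]$. In case (b) it is a function of her action in a period $t'$, and we let
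$$F(\alpha)=L\,\mathbf 1\{\hat t=t'\}\sum_af_\alpha(a)\varphi_a(z_{t'}),$$
where $\hat t$ is drawn by his audit of cycle $n-2$. The *mistake penalty* for $t$ is $\widehat F$.

**Counts.** Let $N$ be one of her true counts, and let $\alpha$ encode the value $N'$ for it. Expanding the square gives $(N'-N)^2=\sum_Jf_J(y_J)$, where $J$ runs over the subsets of the segment with at most two elements. Let $b_t^\circ$ be the action he would take without a tremble. The *count penalty* is $\widehat F$, with
$$F(\alpha)=\sum_J\Big[f_J(y_J)\prod_{t\in J}q(y_t|b_t^\circ)\Big].$$

**The opening.** Let $g_y=(\mathbf 1\{\cdot\ne y\})^\sharp$ for a single period, and let $\bar g(b)=\sum_yq(y|b)g_y(b)$. Define
$$\Psi(h,h')=\omega\sum_{t<n_0}\big(g_{y_t}(b_t)-\bar g(b_t)+1-\varphi_{a_t}(z_t)\big)+\omega^2\,\frac{\mathbf 1\{h=h'\}}{Q(h',h')}.\tag{6}$$
The first term makes her report the opening truthfully. The second penalizes identical openings. Let $h(\alpha)$ be the opening history encoded by her actions $\alpha$ in cycle 2. The *opening penalty* is $\Xi=\widehat F$, with
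$$F(\alpha)=\Psi(h(\alpha),h')+\omega^3\,\mathbf 1\{\text{the code is invalid}\}.$$

All these penalties have $|I|=O(\lambda^6)$, so they are bounded by $e^{K\lambda^6}$. Let $\Lambda_n$ be $\omega^3$ times the sum of the mistake and count penalties of cycle $n$, plus $\Xi$ if $n=2$.

Her *information at $t$* is her history before $t$ together with her action at $t$. The *conditional mean* of a dated statistic is its expectation given her information at its date. In the next three lemmas he plays $\sigma_{r'}$ and her strategy is arbitrary. Their proofs are in the Appendix.

**Lemma 2.** *Suppose that $|r'/r_0-1|\le\omega^{1/3}$. A mistake or count penalty has conditional mean at least $c$ if she made that mistake or wrote that count incorrectly. Otherwise its conditional mean is within $\gamma$ of zero. The conditional mean of $\Xi-\Psi(h,h')$ is at least $\omega^3$ if she wrote a wrong code for her opening history $h$. If she wrote the correct code it is zero, and this holds for every $r'$.*

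### 5.4 Accounts and audits

He keeps an account of what she earned in each cycle, and later takes it back by changing his mode. To make this feasible, the account must have the sign of the current mode.

For round $i$ of cycle $n$, let $E_{n,i}$ be the sum of $w(z_t,\cdot)$ over the round, evaluated at his planned actions. Define the *correction*
$$\Pi_{n,i}=\max\{0,\;2\xi\ell T-x_nE_{n,i}\},$$
except that $\Pi_{n,i}=0$ if he has a probe in cycle $n$, or if $x_n=-1$ and round $i$ has his first alarm. Its date is the last period of the round. Let $Z_n=4K_0L(\mathbf 1\{\text{probe in cycle }n\}-\rho)$. The *account* is
$$Y_n=\sum_{t\in\text{cycle }n}\delta^{t-t_n}w(z_t,b_t)+x_n\Big(Z_n+\sum_i\Pi_{n,i}\Big)+\Lambda_n,\tag{7}$$
where for $n=1$ the first sum also includes the opening. Finally, let
$$\Delta=10K_0L,\qquad\varepsilon_n=\Delta(x_n-\beta^5x_{n+5})-Y_n.$$
We date $\varepsilon_n$ at the last period of the coin phase of cycle $n+2$. For $n\ge2$, we date $x_nZ_n$ at the last period of the coin phase of cycle $n-1$.

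**Lemma 3.** *The machine can be chosen so that its computations fit in the tables and, for every $r'$, the statistics $\varepsilon_n$ and $x_nZ_n$ ($n\ge2$ for the latter) are determined at their dates and have conditional means within $\nu$ of zero.*

The corrections could distort her incentives, since punishing an opponent in mode $+1$ is costly. Probes remove this problem. An alarm is overwhelming evidence that an opponent in mode $+1$ has a probe, and in that case he applies no correction.

**Lemma 4.** *For every $r'$, the conditional mean of $x_n\Pi_{n,i}$ is at least $-\nu$. It is at most $\nu$ if she has followed the continuation rule up to its date.*

### 5.5 Proof of Theorem 1

Since $w(z_t,b_t)$ is unbiased, summing (7) and telescoping the modes gives, for all $s$ and $r'$,
$$U(s,\sigma_{r'})=v+(1-\delta)\Delta\sum_{n=1}^5\delta^{t_n}-(1-\delta)E\sum_{n\ge1}\delta^{t_n}\Big(\varepsilon_n+x_nZ_n+\sum_ix_n\Pi_{n,i}+\Lambda_n\Big).\tag{8}$$
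We split $\Xi$ into $\Xi-\Psi(h,h')$ and $\Psi(h,h')$. The latter is determined in the opening, and $x_1Z_1$ is a constant.

*The opening.* Let $s=\sigma_r$. Each summand in the first term of (6) has mean zero given the past and the current actions. The second term has mean $\omega^2\langle r,r'\rangle$. By Lemmas 3 and 4, the last statement of Lemma 2, and the bound on the penalties,
$$U(\sigma_r,\sigma_{r'})=v_\delta-(1-\delta)\delta^{t_2}\big(\omega^2\langle r,r'\rangle+H(r,r')\big).\tag{9}$$
Here $v_\delta=v+O((1-\delta)L)$ is a constant, $H$ is affine in each argument, and $|H|\le\omega^3e^{K\lambda^6}$.

Let $d\ne0$ be a difference of two opening plans. Then $r_0+|A|^{-n_0}d/\|d\|$ is an opening plan. So the bilinear part of $H$ satisfies
$$|H(d,d)|\le4|A|^{2n_0}\|d\|^2\sup|H|<\omega^2\|d\|^2.$$
This gives condition 2 of Theorem 2 for any $r^*$.

By Kakutani's theorem, the game (9) has a symmetric equilibrium $r^*$. Comparing $r^*$ with $r_0$ as replies to $r^*$ gives
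$$\omega^2\|r^*-r_0\|^2=\omega^2\langle r^*-r_0,r^*\rangle\le2\sup|H|.$$
Hence $|r^*/r_0-1|\le\omega^{1/3}$. Thus $r^*$ is strictly positive and lies in the relative interior of the polytope. An affine function maximized at such a point is constant, which gives condition 1.

*After the opening.* Let $r'=r^*$, and let $s$ have opening plan $r$. Condition on her history at a first departure $\tau$, in cycle $n$, and compare continuing with $s$ to continuing with the rule. The terms of (8) determined before $\tau$ have the same distribution in both cases. The remaining terms belong to cycles $n-2$ and later.

Apply Lemmas 2–4 and iterated expectations to these terms. Under the rule, each cycle contributes at most $\omega^3\gamma+\nu$ to the expected bracket in (8). Under $s$, each contributes at least $-(\omega^3\gamma+\nu)$, and by (∗) cycle $n$ contributes an additional $c\omega^3$. Since $1/(1-\beta)\le KT$, the departure costs at least
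$$(1-\delta)\delta^{t_n}\big(c\omega^3-KT(\omega^3\gamma+\nu)\big)\ge\tfrac c2(1-\delta)\omega^3\delta^\tau.$$
This gives condition 3. By Theorem 2, $\sigma_{r^*}$ is uniformly stable, and by (9) its payoff is $v+O(\sqrt{1-\delta})$. After the first few cycles the rule is periodic and uses only the last four cycles of history, so it is a finite automaton. ∎

## 6 Conclusions

Independent private errors of any size are compatible with evolutionarily stable cooperation. Indifference can be confined to an opening of vanishing weight, and there it can be made stable.

The result has limits. Our strategy is complex, and the barrier we obtain is small and shrinks with patience. We do not treat signal sets larger than the action set, or payoffs that require the players to take different roles. It would be interesting to know how simple a stable and nearly efficient strategy can be.

## Appendix A. Proofs

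### A.1 The audit: proof of Lemma 3

The audit of cycle $n$ computes an unbiased estimate $\tilde Y_n$ of $Y_n$ from a few periods.

*The estimate.* Let $R_t$ be $\delta^{t-t_n}w(z_t,b_t)$ minus the contribution of period $t$, if any, to $\sum_iE_{n,i}$. Put $e_t=K_0L(1-\delta)$ if $t$ is an untrembled period of a round outside the probe segment, and $e_t=2K_0$ otherwise. Then
$$|R_t|\le e_t,\qquad\sum_te_t\le2K_0(k+1)T+o(T).$$
Draw $\hat t$ uniformly from cycle $n$, and set
$$\tilde Y_n=L(R_{\hat t}+x_ne_{\hat t})-x_n\sum_te_t+\sum_iE_{n,i}+x_n\Big(Z_n+\sum_i\Pi_{n,i}\Big)+\tilde\Lambda_n.$$
For $n=1$, add the opening terms of (7), which are $O(n_0)$.

To obtain $\tilde\Lambda_n$, replace the sum of the mistake penalties by $L$ times the one for $\hat t$. Then replace each sum (5) by $|A|^{|I|}$ times one uniformly drawn summand. We have $|\tilde\Lambda_n|\le\omega e^{K\lambda^6}=o(1)$. With exactly uniform draws, $\tilde Y_n$ has mean $Y_n$.

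We claim that $\xi L\le x_n\tilde Y_n\le\Delta$. First, $x_nL(R_{\hat t}+x_ne_{\hat t})$ lies in $[0,4K_0L]$. Without a probe, $Z_n=-\xi L/2$, and $x_nE_{n,i}+\Pi_{n,i}\ge2\xi\ell T$ in all rounds except possibly one, where it is at least $-K_0\ell T$. The lower bound then follows from (4). With a probe it follows from $Z_n\ge3K_0L$, since $\sum_i|E_{n,i}|$ and $\sum_te_t$ are each at most $K_0L$. For the upper bound, use $\sum_i(x_nE_{n,i}+\Pi_{n,i})\le K_0L$ and $Z_n\le4K_0L$.

Since $\beta\to1$, the number
$$\frac{x_n\tilde Y_n/\Delta-(1-\beta^5)}{2\beta^5}$$
lies in $[0,1]$. The machine sets $x_{n+5}=-x_n$ with this probability, and $x_{n+5}=x_n$ otherwise. Then $\Delta(x_n-\beta^5x_{n+5})$ has mean $\tilde Y_n$.

*The data.* The record gives $E_{n,i}$, $\Pi_{n,i}$, $Z_n$ and the $e_t$. It also gives the trembles, the earlier audit data and, when needed, the opening history that enter the penalties. The audit requests his signals at $\hat t$ and in the sets $I$ of the sampled penalties.

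It also needs $b_{\hat t}$. In a count penalty only the set $J$ of his own tremble contributes, so $b_t^\circ$ is needed in at most two periods. Outside writing periods, each of these actions is determined by the record and the signals of one group. In a writing period, $b_{\hat t}$ is read directly. So there are $O(\lambda^6)$ requests, all in cycles $n-1$ and $n$, and their addresses are known once the draws are made.

*The computation.* Real constants are stored to $\lceil\lambda^8\rceil$ binary places, which changes the result by at most $\nu$. Locating a period within the cycle takes arithmetic on numbers of $O(\lambda)$ bits.

To evaluate $f_\alpha$, the program must also know the machine's transition table and initial tape. This involves no circularity. We write the program for an arbitrary transition table, supplied on the tape with the constants and never erased. We then supply the program's own table. The program is fixed independently of $T$, and its time, space and number of coins are polynomial in $\lambda$. They are therefore $o(W)$, and the computations fit.

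*The draws.* His actions during a coin phase do not depend on its signals. Condition on his earlier history and on her information at the last period of the phase. His coins are then independent, and each takes each value with probability at least $\underline q$. So the random bits are independent and fair up to $\nu$. Every uniform draw is from a set of size at most $e^{K\lambda^6}$, and so has relative error $\nu$. The probabilities of a probe and of a change of mode have error $\nu$.

The account $Y_n$ is determined before the coin phase of cycle $n+2$, and $x_n$ before that of cycle $n-1$. The lemma follows. ∎

### A.2 Beliefs about the opponent

Fix her information at a period $t$ of cycle $n$. The posterior probability of his history is proportional to
$$r'(h')\prod_{t'<t}q(z_{t'}|a_{t'})\,q(y_{t'}|b_{t'}).\tag{10}$$
We repeatedly use the delay in the audits:

> (∗∗) The modes $x_1,\dots,x_n$ are constant if $n\le5$. Otherwise they depend only on his history through cycle $n-5$ and on the audit coins of cycles up to $n-3$.

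Call a block *recent* if it belongs to one of the cycles $n-4,\dots,n$. Call his untrembled writing periods in recent blocks *hidden*. Let $\vartheta$ list his opening actions and his signals before $t$, omitting the signals in the listening periods of recent blocks. By (∗∗), $\vartheta$ determines his trembles and all his actions before $t$ outside hidden periods.

**Lemma 5.** *The posterior probability of $\vartheta$ is proportional to*
$$(1\pm\gamma)\,\Gamma\,r'(h')\prod_{z_{t'}\text{ in }\vartheta}q(z_{t'}|a_{t'})\prod_{t'<t\text{ not hidden}}q(y_{t'}|b_{t'}).$$
*Given her information, $\Gamma$ depends only on which past writing periods of recent blocks are trembled. Changing the status of one period changes $\Gamma$ by a factor between $\underline q$ and $1/\underline q$.*

*Proof.* We sum (10) over the omitted signals one block at a time, starting with the last.

Each untrembled pad period contributes the probability of her signal under the distribution of his pad action. This factor lies in $[\underline q,1]$ and depends only on her information. Given her signals in the pad periods, the untrembled pads are independent, and each takes each value with probability at least $\underline q^2$.

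If the key periods have begun, there are at least $m-k$ such pads. Their parity is therefore uniform up to a factor $1\pm\gamma$. The untrembled keys observed so far contribute
$$(1\pm\gamma)\,\tfrac12\Big(\prod q(y_{t'}|0)+\prod q(y_{t'}|1)\Big),$$
whatever the bit written and whatever the trembled actions.

The omitted signals of an earlier block affect later blocks only through the bits written. So we can repeat the argument. There are $O(T)$ recent blocks, and the errors combine into a factor $1\pm\gamma$. The product of the pad and key factors is $\Gamma$, and it has the stated properties. ∎

**Lemma 6.** *Let $r'=r_0$. Given her information at a period $t$ of cycle $n$:*

1. *The signal $z_t$ and his earlier signals in writing periods of cycles $n-1$ and $n$ are independent, with laws $q(\cdot|a_{t'})$. They are independent of his other past signals and of his opening actions. For $n\ge2$ this holds for every $r'$.*
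2. *Let $\max\{1,n-3\}\le j\le n$. Condition also on $\vartheta$, except for the coins or opening actions that determine $S_j$. For every set $J$ of at most $k$ past periods of cycle $j$,*
$$|\mathcal S|\Pr(S_j=(J,b))=(1\pm\gamma)\,\pi\,c_J\prod_{t'\in J}q(y_{t'}|b_{t'}),$$
*where $\pi,c_J\in[c,K]$ do not depend on $b$, and $\pi$ does not depend on $J$. If $J$ lies in the rounds, then $c_J=1/\prod_{t'\in J}q(y_{t'}|b^\circ_{t'})$.*
3. *If $n\ge3$ and $t$ follows the coin phase, then $\Pr(\hat t=t',z_{t'}=z)=(1\pm\gamma)q(z|a_{t'})/L$ for every writing period $t'$ of cycle $n-2$.*
4. *If $n=2$ and $t'<n_0$, then up to factors $1\pm\gamma$ the law of $z_{t'}$ is $q(\cdot|a_{t'})$, and the law of $b_{t'}$ is proportional to $q(y_{t'}|\cdot)$.*

*Proof.* For part 1, none of his actions so far depends on these signals. Hence (10) factors.

For part 2, suppose first that $j\ge2$. Under the factors $q(z_{t'}|a_{t'})$ alone, $S_j$ is uniform up to a factor $1\pm\nu$, as in A.1. If $j=1$, the opening factors $q(y_{t'}|b_{t'})$ make his opening actions independent, with every action having probability at least $\underline q/|A|$. Then $S_1$ is uniform up to a factor $1\pm\gamma$, even given any one opening action.

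By (∗∗), the other factors in Lemma 5 depend on these coins or actions only through the trembled periods and actions of cycle $j$. Compare $(J,b)$ with the empty tremble. A past period of $J$ that is not a writing period contributes $q(y_{t'}|b_{t'})/q(y_{t'}|b^\circ_{t'})$. A past writing period contributes $q(y_{t'}|b_{t'})$ and a bounded change in $\Gamma$. A future period contributes nothing. All these ratios are bounded above and below. So $\pi=|\mathcal S|\Pr(S_j\text{ is empty})$ lies in $[c,K]$, and part 2 follows.

In part 3, $z_{t'}$ and the current audit coins enter the formula of Lemma 5 only through their own factors $q(z|a)$, by (∗∗). In part 4 the same is true of $z_{t'}$. The action $b_{t'}$ enters only through $q(y_{t'}|b_{t'})$ and through $S_1$, which is nearly uniform given $b_{t'}$. ∎

### A.3 Penalties: proof of Lemma 2

First let $r'=r_0$. In each penalty, $F(\alpha)$ does not depend on the signals listed in Lemma 6(1). So the conditional mean of $\widehat F$ equals that of $F(\alpha)$ at her actual actions $\alpha$.

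Under the further conditioning of Lemma 6(2), the mean of $[f]$ is $\pi c_Jf(y_J)\pm\gamma$. This proves the claim for mistakes in cases (a) and (c). In case (b), Lemma 6(3) gives the mean $f_\alpha(a_{t'})\pm\gamma$. For a count, the factors $c_J$ cancel, and the mean is $\pi(N'-N)^2\pm\gamma$.

By (10), replacing $r_0$ with $r'$ multiplies every posterior probability by $1\pm3\omega^{1/3}$. These means then change by at most $3\omega^{1/3}e^{K\lambda^6}\le\gamma$, and Lemma 6(4) remains valid.

For the opening penalty, Lemma 6(1) applies for every $r'$. So $\Xi-\Psi(h,h')$ has the same conditional mean as
$$\Psi(h(\alpha),h')-\Psi(h,h')+\omega^3\mathbf 1\{\text{the code is invalid}\}.$$
This is zero for the correct code, and it is $\omega^3$ for an invalid code that is read as $h$. If $h(\alpha)\ne h$, then by Lemma 6(4) each incorrect action or signal raises the mean of the first term of (6) by at least $c\omega$. The second term of (6) is at most $\omega^2e^{K\lambda^4}$. The total exceeds $\omega^3$. ∎

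### A.4 Corrections: proof of Lemma 4

His actions during a round do not depend on its signals. Condition on his earlier history and on her information at the last period of the round. His signals in the round are then independent, with laws $q(\cdot|a_t)$. We apply Hoeffding's inequality under this conditioning. Since $0\le\Pi_{n,i}\le KT$, events of probability $Ke^{-cT}$ contribute at most $\nu$. The correction is zero when he has a probe, so suppose that he has none.

*Mode $-1$.* If he is punishing, the mean of $E_{n,i}$ is at most $-4\xi\ell T$, by (2). If he plans $B$ and she departs from $G$ in at most $\xi T$ periods of every segment, the mean is at most $-3\xi\ell T$. In both cases $\Pi_{n,i}=0$ except with probability $e^{-cT}$.

In the remaining case, apply (3) to her empirical distribution of actions in a segment $e$ with more than $\xi T$ departures. For some $b$, the sum of $\psi_{G_e,b}(z_t)$ has mean at least $5\kappa T/2$. So, except with probability $e^{-cT}$, the round has his first alarm, and again $\Pi_{n,i}=0$. Since $x_n\Pi_{n,i}\ge0$ in mode $+1$, this proves the lower bound.

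*Mode $+1$.* Suppose that she has followed the rule. If she is not punishing, she plays $G$ or $B$ outside at most one segment and $k$ further periods. By (2) and $\ell\ge1/\xi$, the mean of $E_{n,i}$ is at least $3\xi\ell T-k$. So $\Pi_{n,i}=0$ except with probability $e^{-cT}$.

If she is punishing, we bound instead the probability, given only her information, that he is in mode $+1$ and has no probe. She had an alarm in an earlier round of this cycle, say in segment $e$ with action $b$. Put $X_t=q(y_t|b)/q(y_t|G_e)-1$. Then $\sum_tX_t\ge\kappa T$ over that segment.

Apply Lemma 5, and condition on $\vartheta$ except for the coins that draw the probe and his signals in the groups of cycle $n$. This fixes $x_n$; suppose that $x_n=+1$. The prior odds of the probe with this segment and action, against no probe, are at least $c$.

Under that probe he switches to $b$ independently across periods, with probability $\zeta$ in each. The exceptions are at most $2k$ periods affected by either player's tremble, and each of these changes the likelihood by a bounded factor. By (∗∗), no other factor in Lemma 5 is affected. The posterior odds are therefore at least
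$$c\prod_t(1+\zeta X_t)\ge c\exp\big(\zeta\kappa T-\zeta^2T/\underline q^2\big)\ge c\,e^{\zeta\kappa T/2},$$
where we used $\log(1+x)\ge x-x^2$ for $x\ge-1/2$.

So she assigns probability at most $Ke^{-cT}$ to mode $+1$ without a probe. Outside that event $x_n\Pi_{n,i}\le0$. This proves the upper bound. ∎
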